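\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title{Uniruling for monotone Lagrangians without pearls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to derive the three main theorems of Biran and Cornea~\cite{BC1} on monotone Lagrangians directly from Floer's equation. The original proofs find holomorphic disks by means of the pearl complex and its minimal models. We will see that both can be replaced by one differential inequality. It shows that, as a Hamiltonian is scaled to zero, Floer solutions of positive area which end at its maximum leave behind a non-constant holomorphic curve through that maximum.

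\subsection{Setting}

Throughout, $(M^{2n},\omega)$ is connected and tame, and $L\subset M$ is a closed connected Lagrangian. We take $L$ to be \emph{monotone}: $\omega=\eta\mu$ on $\pi_2(M,L)$ with $\eta>0$, and the minimal Maslov number $N=N_L$ is at least $2$. Areas of disks and spheres are therefore multiples of
$$\hbar=\eta N.$$
Coefficients are in $\Z_2$. Almost complex structures are $\omega$-compatible and tame at infinity, disks have boundary on $L$, and the Maslov index of a sphere is $2c_1$.

Put $\La^+=\Z_2[t]$ and $\La=\Z_2[t^{-1},t]$. We grade cohomologically, so $|t|=N$; Poincar\'e duality translates our statements into those of~\cite{BC1}. The Lagrangian $L$ is \emph{narrow} if its Floer cohomology $HF=HF(L,L;\La)$ vanishes, and \emph{wide} if $HF\cong H^*(L)\otimes\La$.

\subsubsection{Widths}
The width $w(M\setminus L)$ is the supremum of $\pi R^2$ over symplectic embeddings $B^{2n}(R)\to M\setminus L$. The width $w(L)$ is the same supremum over embeddings into $M$ for which the preimage of $L$ is $B^{2n}(R)\cap\R^n$.

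\subsubsection{Uniruling}
We call $L$ \emph{uniruled of order $K$} if, given $Q\in L$, every $J$ in a residual set admits a non-constant $J$-disk with $\mu\le K$ whose boundary contains $Q$. The pair $(M,L)$ is \emph{$(1,0)$-uniruled of order $K$} if the same holds for each $P\in M\setminus L$, with $P$ in the interior of the disk.

Suppose that $M$ is closed, with minimal Chern number $C_M$, and let $p\in H^{2n}(M)$ be dual to a point. We call $M$ \emph{point invertible of order $k$} if in quantum cohomology
\begin{equation}\label{eq:inv}
p*a=t^{k/N}
\end{equation}
for some $a\in H^*(M)\otimes\Z_2[t^{2C_M/N}]$ with non-zero constant term.

\subsection{Main results}

The three theorems below are due to Biran and Cornea \cite[\S1.2]{BC1}. Our contribution concerns their proofs.

\subsubsection{Geometric rigidity}

\begin{thm}\label{thm:narrow}
Suppose that $H^{\le l}(L)$ generates the ring $H^*(L)$.
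\begin{enumerate}[i.]
\item When $N>l$, the Lagrangian $L$ is wide or narrow. When $N>l+1$, it is wide.
\item Suppose that $L$ is narrow. Set $K=l+1$ if $N=l+1$, and $K=\max\{l+1,n+1-N\}$ if $N<l+1$. Then $L$ is uniruled of order $K$ and $w(L)\le 2K\eta$.
\end{enumerate}
Consequently every narrow $L$ has $w(L)\le2(n+1)\eta$, and even $w(L)\le 2n\eta$ unless it is a $\Z_2$-homology sphere.
\end{thm}

\begin{thm}\label{thm:geom}
Suppose that $M$ is point invertible of order $k$.
\begin{enumerate}[i.]
\item For non-narrow $L$, the pair $(M,L)$ is $(1,0)$-uniruled of order $<k$, and $w(M\setminus L)\le(k-N)\eta$.
\item A wide $L$ is uniruled of order $<k$ and satisfies
$$w(L)+2w(M\setminus L)\le 2k\eta.$$
\end{enumerate}
\end{thm}

\subsubsection{Spectral rigidity}
Let $M$ be closed and $G:\R/\Z\times M\to\R$. A capped loop $\gamma$ has action
$$\mathcal A(\gamma)=\int G_\theta(\gamma(\theta))\,d\theta-\omega(\text{cap}),$$
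and multiplication by $t$ lowers action by $\hbar$. The spectral invariant $\sigma(\alpha,G)$ is the least action level at which the quantum class $\alpha$ is represented in the Floer complex of $G$. It extends continuously to degenerate $G$, is monotone in $G$, and increases by $\int c$ when a function $c(\theta)$ is added to $G$ \cite[\S12.4]{MS}. For normalized $G$ it depends only on the element $\phi\in\widetilde{Ham}(M)$ that $G$ generates. Set
$$\mathrm{depth}_L(\phi)=\sup_G\int\min_L G_\theta\,d\theta,$$
where $G$ runs over the normalized generators of $\phi$. Since $L$ is connected, this agrees with the definition by loops in~\cite{BC1}.

\begin{thm}\label{thm:spec}
Let $L$ be non-narrow and $\phi\in\widetilde{Ham}(M)$.
\begin{enumerate}[i.]
\item $\sigma(1,\phi)\ge\mathrm{depth}_L(\phi)$.
\item $\sigma(p,\phi)\ge\mathrm{depth}_L(\phi)-k\eta$ whenever $M$ is point invertible of order $k$.
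\end{enumerate}
\end{thm}

\subsubsection{Methods of proof}
We use the ordinary Floer complex of a small Hamiltonian $\eps F$, where $F$ has its maximum at a prescribed point $Q\in L$. This point represents the unit. Short algebraic arguments force it to be the output of a Floer solution with positive, controlled Maslov index. Proposition~\ref{prop:max} turns such solutions into holomorphic curves through $Q$, for \emph{every} $J$.

The only earlier proofs of Theorems~\ref{thm:narrow}~ii and~\ref{thm:geom} known to us rest on the pearl theory of \cite{BC1,BC2,BC3}. We neither use nor reprove that theory (Theorem~A of~\cite{BC1}). Thus we need no transversality or gluing for pearly trees and no comparison of pearls with Floer homology. Minimal models also disappear, together with the case analyses that carry information from them back to the geometric complex.

What we do assume is standard monotone Floer theory, listed in \S\ref{sb:standard}. It suffices for all the width and spectral inequalities. To pass from nodal curves to smooth disks we make one further appeal, in Lemma~\ref{lem:smooth}, to Lazzarini's decomposition and to gluing at interior nodes.

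\begin{rem}
\begin{enumerate}[a.]
\item Placing the maximum at $Q$, working over $\La^+$ and letting~\eqref{eq:inv} act on the unit are ideas from~\cite{BC1}. So is the use of the Leibniz rule to reach the order $n+1-N$.
\item Splitting the Floer complex of a small Hamiltonian by area is due to Oh~\cite{Oh2}. Its compatibility with products, which drives Theorem~\ref{thm:narrow}~i, is due to Buhovsky~\cite{Buh} and to Fukaya, Oh, Ohta and Ono~\cite{FOOO}. The slit strip is taken from Abbondandolo and Schwarz~\cite{AS}.
\item The closest precedents for Proposition~\ref{prop:max} are arguments of Oh~\cite{Oh3} and Pieloch~\cite{Pie} for periodic orbits. They degenerate Floer solutions to curves joined by gradient lines, and observe that the line adjacent to an extremum is constant. We instead adapt the isoperimetric proof of removal of singularities \cite[\S\S4.4--4.5]{MS}, so that no gradient line has to be identified.
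\item Our proof of Theorem~\ref{thm:spec} is a version of the energy argument of \cite{Alb,BC1,LZ}. It is included for completeness.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:floer} sets up the Floer complex. Section~\ref{sec:tools} produces holomorphic curves from Floer solutions. The theorems are proved in \S\ref{sec:proofs}.

\section{Floer structures for small Hamiltonians}\label{sec:floer}

\subsection{Standard preliminaries}\label{sb:standard}

Fix $Q\in L$ and an arbitrary $J$. Choose a Morse function $f:L\to[-\frac12,0]$ whose only local maximum is $Q$, with $f(Q)=0$. In a Weinstein neighborhood of $L$ put $F(x,\xi)=f(x)-|\xi|^2$. Extend this to $F:M\to[-1,0]$, negative away from $Q$ and equal to $-1$ outside a compact set. Writing $\operatorname{dist}$ for the distance of the metric $\omega(\cdot,J\cdot)$ truncated at $1$, we have for some $c>0$
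\begin{equation}\label{eq:F}
F\le-c\operatorname{dist}(\cdot,Q)^2.
\end{equation}
Our sign convention is $\omega(\cdot,X_H)=dH$. For small $\eps>0$, the time-one map of $\eps F$ sends $L$ to the graph of a one-form $\pm\eps\,df+O_{C^1}(\eps^2)$. Hence the chords of $\eps F$ are non-degenerate, and they are the constant paths at $\Crit(f)$.

We use two domains, with coordinates $(s,\tau)$. One is the strip $\R\times[0,1]$. The other is the \emph{slit strip}, obtained by cutting the strip along $(-\infty,0]\times\{\frac12\}$. With a square root as coordinate at the tip of the slit, it is a disk with three boundary punctures, and $d\tau$ is a smooth form on it. An \emph{$\eps$-solution} is a finite energy map from one of these domains to $M$, with boundary on $L$, satisfying
\begin{equation}\label{eq:floer}
\partial_su+J_{s,\tau}\bigl(\partial_\tau u-X_{\eps F+h_{s,\tau}}(u)\bigr)=0.
\end{equation}
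The terms $J_{s,\tau}$ and $h$ are generic perturbations, chosen for each $\eps$ to achieve transversality. We take $J_{s,\tau}$ independent of $s$ on the ends, and $h$ supported over $[1,2]\times[\frac14,\frac34]$ with $\|h\|_{C^1}\le\eps^2$. We also require $(J_{s,\tau},h)\to(J,0)$ in $C^\infty$ as $\eps\to0$.

The limits of $u$ at $s=-\infty$ are its \emph{inputs}, and its limit at $+\infty$ is its \emph{output}. These are points, so $u$ closes up to a disk and $\omega(u)=\eta\mu(u)\in\hbar\Z$. By~\eqref{eq:floer} its energy density is
\begin{equation}\label{eq:energy}
|\partial_su|^2=\omega(\partial_su,\partial_\tau u)-\partial_s\bigl((\eps F+h)(u)\bigr)+(\partial_sh)(u).
\end{equation}

We take the following facts from the literature. For A--C see \cite{Oh1}, \cite[\S2]{LZ} and \cite[\S3]{Zap}; only the Floer-theoretic parts of these papers are involved. When $M$ is not compact, tameness confines curves of bounded energy to a compact set.

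\smallskip\noindent\emph{A. The complex.}
Grade $CF_\eps=\Z_2\langle\Crit(f)\rangle\otimes\La$ by $|x|=n-\operatorname{ind}_f(x)$. In each operation, a rigid solution $u$ with output $y$ contributes $y\,t^{\mu(u)/N}$. The differential $d$ has degree $1$ and counts strips up to translation, with $h=0$ and $J_{s,\tau}$ independent of $s$. Its cohomology is $HF$, different choices being identified by continuation maps.

\smallskip\noindent\emph{B. The product.}
Slit strips define a chain map $*:CF_{\eps/2}\otimes CF_{\eps/2}\to CF_\eps$ of degree $0$. (The incoming ends have width $\frac12$.) It makes $HF$ a ring, whose unit counts solutions on a disk with a single, outgoing, puncture.

\smallskip\noindent\emph{C. The module structure.}
Let $M$ be closed and $\alpha\in H^*(M)$. Strips with $u(0,\frac12)$ on a cycle dual to $\alpha$ define a chain map $x\mapsto\alpha\cdot x$ of degree $|\alpha|$. This makes $HF$ a unital module over the quantum cohomology ring $H^*(M)\otimes\La$, independently of choices. The same action is obtained by making $(0,\frac12)$ an incoming cylindrical end and inserting there a Hamiltonian Floer cycle which represents $\alpha$.

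\smallskip\noindent\emph{D. The zero section.}
For $L\subset T^*L$, the constructions A and B over $\Z_2$ give the graded ring $H^*(L)$ \cite{Flo,KMS}.

\smallskip\noindent\emph{E. Compactness.}
Let $u_\nu$ be $\eps_\nu$-solutions with $\eps_\nu\to0$ and $\mu(u_\nu)\le K$, translated arbitrarily in $s$. A subsequence converges in $C^\infty_{loc}$, away from finitely many points, to a $J$-holomorphic map $v$. The domain of $v$ is a strip, a slit strip or two disjoint strips, and each component extends to a $J$-disk. At each exceptional point a non-constant tree of $J$-spheres and $J$-disks is attached; its disks are joined to $v$ through boundary nodes. The whole limit has Maslov index at most $K$. Over compact sets, it loses no energy and contains all limits of image points. This is Gromov's theorem, \cite[Chapters 4, 5]{MS} and \cite{Fra}, applied to the graphs of the $u_\nu$.

\subsection{Positivity}

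Put $C_\eps=\Z_2\langle\Crit(f)\rangle\otimes\La^+\subset CF_\eps$. This module vanishes in negative degrees and equals $\Z_2Q$ in degree $0$.

\begin{lem}\label{lem:pos}
For small $\eps$ the following hold.
\begin{enumerate}[i.]
\item The differential, the product and the action of $H^*(M)$ restrict to the modules $C_\eps$. Up to continuation, $HF_+=H(C_\eps)$ and its map to $HF$ are independent of $Q$, $F$, $J$ and $\eps$.
\item We have $H(C_\eps/tC_\eps)\cong H^*(L)$, and $*$ induces the cup product. Thus, for fixed $F$ and $J$, reduction modulo $t$ is a ring homomorphism $\kappa:HF_+\to H^*(L)$.
\item The unit is represented by $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:energy} a solution has energy $\omega(u)+O(\eps)$, with an error bound independent of $J$. The same is true of the solutions defining the unit, the continuation maps and the usual homotopies between these operations. Indeed, their Hamiltonian terms can be obtained by cutting off and linearly interpolating functions $\eps F$ with $|F|\le1$. As $\omega(u)\in\hbar\Z$, we get $\omega(u)\ge0$ for small $\eps$. All these maps are therefore defined over $\La^+$, which proves~i.

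Modulo $t$ only solutions with $\omega(u)=0$ are counted, and these have energy $O(\eps)$. They cannot bubble as $\eps\to0$, and all their $C^\infty_{loc}$-limits, also along ends and necks, are constant maps to $L$. So for small $\eps$ they lie in a given Weinstein neighborhood $U$. Extend the data from $U$ to $T^*L$, in a standard way at infinity. The same argument confines the solutions in $T^*L$ to $U$, and every solution in $U$ has area zero. Hence the operations modulo $t$ are exactly those of the zero section, and D gives~ii.

Finally, the chain representing the unit lies in $\Z_2Q$ by~i, and it is non-zero by~ii.
\end{proof}

We obtain an exact sequence
\begin{equation}\label{eq:les}
HF_+^{j-N}\xrightarrow{\ t\ }HF_+^j\xrightarrow{\ \kappa\ }H^j(L)\xrightarrow{\ \delta\ }HF_+^{j+1-N}\xrightarrow{\ t\ }HF_+^{j+1}.
\end{equation}

\begin{lem}\label{lem:alg}
The Lagrangian $L$ is narrow if and only if $t^m\cdot1=0$ in $HF_+$ for some $m$. It is wide if and only if $t$ is injective on $HF_+$, or equivalently $\kappa$ is onto.
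\end{lem}

\begin{proof}
The first claim holds because $HF=HF_+[t^{-1}]$ is a unital ring. For the second, write the finitely generated graded $\La^+$-module $HF_+$ as a sum of $b$ free cyclic modules and $b'$ cyclic $t$-torsion modules. Then $HF$ has rank $b$, while~\eqref{eq:les} gives $\dim H^*(L)=b+2b'$. So wideness forces $b'=0$. By~\eqref{eq:les}, $b'=0$ exactly when $\kappa$ is onto. In that case $HF_+$ is free and $HF_+/tHF_+\cong H^*(L)$, so $L$ is wide.
\end{proof}

\section{Geometric tools}\label{sec:tools}

\subsection{Curves through a prescribed point}

\begin{dfn}
A \emph{$J$-cusp of order $K$} at a point of $M$ is one of the following configurations, of total Maslov index at most $K$.
\begin{enumerate}[a.]
\item At $Q\in L$: a non-constant $J$-disk whose boundary contains $Q$, or a non-constant $J$-sphere through $Q$.
\item At $P\notin L$: a $J$-disk $v$, possibly constant, followed by $r\ge0$ non-constant $J$-spheres $S_1,\dots,S_r$. Consecutive curves meet, and the last one contains $P$.
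\end{enumerate}
\end{dfn}

Point ii of the next proposition is the key step of the paper.

\begin{prop}\label{prop:max}
Let $u_\nu$ be $\eps_\nu$-solutions with $\eps_\nu\to0$ and $\mu(u_\nu)\le K$.
\begin{enumerate}[i.]
\item If the $u_\nu$ are strips with $u_\nu(0,\frac12)=P\notin L$, there is a $J$-cusp of order $K$ at $P$.
\item If the $u_\nu$ have output $Q$ and $\mu(u_\nu)>0$, there is a $J$-cusp of order $K$ at $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
For i, apply E without translation. The point $P$ lies on the disk $v$ or on the tree of spheres attached at $(0,\frac12)$. Keep $v$ and the non-constant spheres on the path from $v$ to $P$.

For ii, omit the index $\nu$ and define
\begin{gather*}
e(s)^2=\int_0^1|\partial_su(s,\tau)|^2\,d\tau,\qquad E(s)=\int_s^\infty e^2,\\
D(s)^2=\int_0^1\operatorname{dist}(u(s,\tau),Q)^2\,d\tau.
\end{gather*}
The functions $E$ and $D$ are locally absolutely continuous and tend to $0$ at $+\infty$. We have $E'=-e^2$. We also have $|D'|\le2e$, since $J_{s,\tau}$ is close to $J$. The total energy is at least $\hbar-O(\eps)$, so we may translate the domain and the data to arrange that $E(0)=\hbar/2$.

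\smallskip\noindent\emph{Step 1. There is a constant $B$, independent of $\nu$, such that for large $\nu$ and almost every $s\ge0$,}
\begin{equation}\label{eq:key}
E(s)+\eps D(s)^2\le B\bigl(e(s)^2+\eps^2\bigr).
\end{equation}
The left side is bounded, so it suffices to treat those $s$ for which $e(s)$ is below a small fixed constant. By~\eqref{eq:floer}, the slice $u(s,\cdot)$ then consists of one or two short paths, of length $O(e(s)+\eps)$, with ends on $L$. Each lies in one of finitely many fixed charts in which $L$ is linear. Coning it off from an endpoint gives a half-disk of area $O(e(s)^2+\eps^2)$.

These half-disks close up the part of $u$ to the right of the slice to a disk with boundary on $L$. Its area is $j\hbar$ for some integer $j$. Integrating~\eqref{eq:energy} and using $F(Q)=0$, we find
$$E(s)-\eps\int_0^1F(u(s,\tau))\,d\tau=j\hbar+O\bigl(e(s)^2+\eps^2\bigr).$$
The left side lies in $[0,\hbar/2+\eps]$, so $j=0$. Now~\eqref{eq:F} gives~\eqref{eq:key}.

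\smallskip\noindent\emph{Step 2. For all $s\ge0$,}
\begin{equation}\label{eq:decay}
E(s)\le\tfrac{\hbar}{2}\exp(-s/B)+B\eps^2,\qquad D(s)\le\sqrt{B\eps}+4\sqrt{BE(s)}.
\end{equation}
By~\eqref{eq:key}, the function $g=E-B\eps^2$ satisfies $g'\le-g/B$. This gives the first bound. Wherever $D>\sqrt{B\eps}$ we have $E>0$, and~\eqref{eq:key} yields $E\le Be^2$. At such points
$$|D'|\le2e\le2\sqrt B\,\frac{e^2}{\sqrt E}=-4\sqrt B\,\bigl(\sqrt E\bigr)'.$$
Integrating from $s$ up to the first time at which $D\le\sqrt{B\eps}$ gives the second bound.

\smallskip\noindent\emph{Step 3. The limit.}
Apply E to the translated maps. By~\eqref{eq:decay}, a fixed compact region $\{0\le s\le s_0\}$ carries energy at least $\hbar/4$ for large $\nu$. So the limit has a non-constant component. No bubble forms in $\{s>0\}$, where the energy is only $\hbar/2$. Hence~\eqref{eq:decay} passes to the limit and shows that every component of $v$ tends to $Q$ as $s\to+\infty$.

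If one of these components is non-constant, it is a disk with $Q$ on its boundary. Otherwise $v\equiv Q$ and a bubble tree is present. Follow a path in this tree from $v$ up to the first non-constant component. That component is a sphere through $Q$ or a disk with $Q$ on its boundary.
\end{proof}

\subsection{From cusps to widths and uniruling}

The first lemma is the classical argument of Gromov~\cite{Gro}, with its relative form from~\cite{BaC}.

\begin{lem}\label{lem:width}
If $J$-cusps of order $K$ exist for all $J$ at all points of $M\setminus L$, then $w(M\setminus L)\le K\eta$. If they exist for all $J$ at all points of $L$, then $w(L)\le2K\eta$.
\end{lem}

\begin{proof}
Given an embedded ball of radius $R$, choose $J$ standard on it. A cusp at the center has a non-constant component through the center, of area at most $K\eta$. A proper holomorphic curve through the center of the ball has area at least $\pi R^2$. For a ball relative to $L$ and a disk with the center on its boundary, Schwarz reflection gives the lower bound $\pi R^2/2$.
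\end{proof}

The second lemma removes the spheres from a cusp. It uses two known results.
\begin{enumerate}[a.]
\item \emph{Decomposition} \cite{Laz}. The image of a non-constant $J$-disk is the union of the images of finitely many simple $J$-disks, of no greater total area. Here simple means that injective points are open and dense.
\item \emph{Gluing at interior nodes} (\cite[Chapter 10]{MS}; for bordered domains, \cite[\S7.1]{FOOO}). Consider a $J$-disk with a string of $J$-spheres attached at an interior point, and with one marked point. Suppose that the linearized operator is onto when restricted to sections which match at the nodes and vanish at the marked point. Then the total class contains a smooth $J$-disk taking the same value at a marked point of the same kind, interior or boundary.
\end{enumerate}

\begin{lem}\label{lem:smooth}
Fix $x\in M$. For $J$ in a residual set, if there is a $J$-cusp of order $K$ at $x$, then there is one consisting of a single disk.
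\end{lem}

\begin{proof}
We first simplify the cusp. Replace all spheres by their underlying simple spheres. If $x\in L$, we need only consider a single sphere through $x$. Attach it to the center of the constant disk $v\equiv x$, and mark a boundary point of $v$.

If $x\notin L$, choose the cusp with $r$ minimal, and suppose that $r\ge1$. If some sphere meets $L$, we can take $v$ constant. Otherwise use a to replace $v$ by a simple disk meeting $S_1$. It meets $S_1$ at an interior point, and near its boundary it has injective points lying on none of the spheres. Mark a preimage of $x$ on $S_r$. By minimality the spheres have distinct images, and the two special points (nodes or marked point) on each sphere are distinct.

For these configurations, consider the linearized operators of the non-constant components, acting on sections which vanish at all special points. We claim that their sum becomes onto once $J$ is allowed to vary. An element annihilating the image solves the adjoint equation away from the special points. Varying $J$ near an injective point of $v$ lying on no sphere shows that it vanishes on an open subset of $v$. By unique continuation it vanishes on $v$. The same argument then applies to each sphere, at an injective point lying on no other sphere; compare \cite[\S3.4]{MS}. This proves the claim.

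Thus evaluation at the special points is a submersion on the universal moduli space. There are countably many types of configurations. By the Sard--Smale theorem, for $J$ in a residual set the non-constant components are regular and all incidence conditions are transverse. When $v$ is constant, these include the condition that the first node lie on $L$ (or at $x$, if $x\in L$). A constant disk is regular and its kernel is the tangent space of $L$. Hence the hypothesis of b holds, and gluing gives the required disk.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By Lemmas~\ref{lem:width} and~\ref{lem:smooth}, both the width bounds and the uniruling statements follow once we find cusps of the right order at every point and for every $J$. All chains below are homogeneous.

\subsection{Proof of Theorem~\ref{thm:narrow}}

Suppose that $N>l$. For a class $\alpha\in H^{\le l}(L)$, the element $\delta\alpha$ in~\eqref{eq:les} has degree at most $l+1-N\le0$. If all these elements vanish, the image of $\kappa$ contains a set of ring generators. Then $\kappa$ is onto and $L$ is wide. Otherwise $N=l+1$ and $\delta\alpha=1$ for some $\alpha$. Then
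\begin{equation}\label{eq:t}
t\cdot1=0\quad\text{in }HF_+,
\end{equation}
and $L$ is narrow. This proves i.

Now let $L$ be narrow, and fix $Q$ and $J$. By Proposition~\ref{prop:max}~ii it is enough to find, for each small $\eps$, an $\eps$-solution with output $Q$ and $0<\mu\le K$. Suppose that there is none.

Let $\rho:C_\eps\to\La^+$ take the coefficient of $Q$. For critical points $x,y,z$, the solutions counted by $\rho(dx)$ have $\mu=|x|+1$, and those counted by $\rho(y*z)$ have $\mu=|y|+|z|$. Call a chain \emph{reduced} if it is a sum of critical points of positive degree. For arbitrary chains $x\in C_\eps$ and $y,z\in C_{\eps/2}$, our assumption gives:
\begin{enumerate}[(a)]
\item $\rho(dx)=0$ if $|x|+1\le K$;
\item $\rho(y*z)=0$ if $|y|+|z|\le K$ and one of $y,z$ is reduced.
\end{enumerate}

By Lemma~\ref{lem:alg} we can write $t^mQ=dx$ in $C_\eps$, with $m\ge1$ minimal. Then (a) shows that $mN=|x|+1>K$. If $N=l+1=K$, this contradicts~\eqref{eq:t}. So assume that $N<l+1$.

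Minimality of $m$ means that $x$ is not divisible by $t$, whence $|x|\le n$. Also $x$ is a cocycle modulo $t$, of degree $|x|\ge K>l$. Its class in $H^*(L)$ is therefore a sum of products of classes of positive degree. By Lemma~\ref{lem:pos}~ii,
$$x=\sum_iy_i*z_i+db+tw,$$
where $b,w\in C_\eps$, the chains $y_i,z_i\in C_{\eps/2}$ are reduced, $dy_i=ty_i'$ and $dz_i=tz_i'$. Apply $d$ and divide by $t$:
$$t^{m-1}Q=\sum_i\bigl(y_i'*z_i+y_i*z_i'\bigr)+dw.$$
This identity has degree $|x|+1-N\le n+1-N\le K$. By (a) and (b), $\rho$ vanishes on its right side. It does not vanish on the left side, and this contradiction proves~ii.

For the last assertion, one may always take $l=n$, and then $K\le n+1$. If $L$ is not a $\Z_2$-homology sphere, Poincar\'e duality writes the top class as a product of classes of lower degree. One may then take $l=n-1$, and $K\le n$. \qed

\subsection{Proof of Theorem~\ref{thm:geom}}

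Write the element $a$ in~\eqref{eq:inv} as $\sum_{j\ge0}a_jt^j$, with $a_j\in H^{k-2n-jN}(M)$. The fundamental class axiom for Gromov--Witten invariants \cite[\S7.5]{MS} gives
$$\int_Mp\cup a=\int_Mp*a=t^{k/N}\int_M1=0.$$
So every non-zero $a_j$ has positive degree. In particular $k>2n$.

Let $L$ be non-narrow. In $HF$ we have $a\cdot(p\cdot1)=t^{k/N}\cdot1\ne0$, so the class $p\cdot1\in HF$ is non-zero. It has degree $2n$ and comes from $HF_+$, which vanishes in negative degrees. Hence there is a largest $i\ge0$ for which
\begin{equation}\label{eq:div}
p\cdot1=t^i\zeta\quad\text{in }HF,\qquad\text{with }\zeta\in HF_+,
\end{equation}
and $iN\le2n<k$. By Lemma~\ref{lem:pos}~i, \emph{the integer $i$ depends only on $L$}. This lets us use unrelated almost complex structures to bound the two widths.

Fix $P\notin L$ and $J$, and represent $p$ by the point $P$. For small $\eps$, the cocycle $p\cdot Q\in C_\eps$ is not divisible by $t^{i+1}$, by the maximality of $i$. So some $\eps$-solution has $u(0,\frac12)=P$ and $\mu(u)\le iN$. Proposition~\ref{prop:max}~i gives a $J$-cusp of order $iN$ at $P$. Thus $(M,L)$ is $(1,0)$-uniruled of order $iN\le k-N$, and
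\begin{equation}\label{eq:w1}
w(M\setminus L)\le iN\eta.
\end{equation}
This proves point i. It also shows that $i\ge1$, since a cusp has positive Maslov index.

Now let $L$ be wide, and put $m=k/N-i>0$. By Lemma~\ref{lem:alg}, $HF_+$ injects into $HF$. Applying $a$ to~\eqref{eq:div} therefore gives $a\cdot\zeta=t^m\cdot1$ in $HF_+$. For any $Q$, any $J$ and small $\eps$, represent $\zeta$ by $z\in C_\eps$. Then, for some $b\in C_\eps$,
$$t^mQ=\sum_jt^j\,a_j\cdot z+db.$$
Some $\eps$-solution counted on the right must have output $Q$. If $x$ is its input, its Maslov index is $|a_j|+|x|$ or $|x|+1$, so it is positive. It is at most $mN$, because no negative powers of $t$ occur. Proposition~\ref{prop:max}~ii gives a $J$-cusp of order $mN=k-iN<k$ at $Q$. Thus $L$ is uniruled of order $<k$, and
$$w(L)\le2(k-iN)\eta.$$
Adding twice~\eqref{eq:w1} proves point ii. \qed

\subsection{Proof of Theorem~\ref{thm:spec}}

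Let $(\alpha,b,m)$ be $(1,1,0)$ or $(p,a,k/N)$, so that $\alpha*b=t^m$. We must show that every Hamiltonian $G$ satisfies
$$\sigma(\alpha,G)\ge\int\min_LG_\theta\,d\theta-m\hbar.$$
If $c(\theta)<\min_LG_\theta$ is smooth, then $G-c$ is positive near $L$. Cutting it off there gives a smaller Hamiltonian which vanishes near $L$. By the monotonicity and shift properties of $\sigma$, we may therefore assume that $G$ vanishes near $L$.

Compute the module action on the strip punctured at $(0,\frac12)$, as in C. Extend the angular coordinate of the cylindrical end to a map $\theta$ from this surface to $\R/\Z$, constant for $|s|\ge1$. Let $\beta$ be $d\tau$ cut off near the puncture, and use the Hamiltonian one-form
$$G_\theta\,d\theta+\eps F\beta.$$
Along the boundary it vanishes on $L$, and its first term has zero curvature. Perturb it by $O(\eps)$ to achieve transversality and to replace $G$ on the cylindrical end by a non-degenerate $G^\eps$. The curvature is then compactly supported and $O(\eps)$. So if a solution contributes $y\,t^j$ to $\gamma\cdot x$, where $\gamma$ is a generator of the complex of $G^\eps$ and $x,y\in\Crit(f)$, the energy identity reads
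$$0\le\mathcal A(\gamma)+j\hbar+O(\eps).$$

Let $Z$ be any Floer cycle for $G^\eps$ representing $\alpha$. The chain $Z\cdot(b\cdot Q)$ has degree $mN$ and represents $t^m\cdot1\ne0$, so some solution contributes to it. Since $b\cdot Q\in C_\eps$ and $|y|\ge0$, that solution has $j\le m$. Hence $Z$ contains a generator of action at least $-m\hbar-O(\eps)$. Letting $\eps\to0$ gives $\sigma(\alpha,G)\ge-m\hbar$. \qed

\end{document}
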